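# On the Existence of Indirect Effect Measures Without Cross-World Assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miles (2023) showed that randomized interventional indirect effects can be nonzero when no individual has an indirect effect. He asked whether any nontrivial identified measure avoids this defect, and I answer that question. Consider any causal graph with continuous intermediate variables, and any observed law with smooth positive densities. Without cross-world independence, this law and the results of all experiments are reproduced by smooth structural equations in which any one chosen path carries the entire effect for every individual. Hence a nontrivial measure satisfying the sharp null criterion exists if and only if the mediators intercept every path from exposure to outcome. The impossibility extends to discrete mediators measured beyond a logarithmic number of time points. For a single discrete mediator, valid measures exist, and a minimum-cut formula characterizes all of them. With independent errors, they exist even under exposure-induced confounding.

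## 1 Introduction

Mediation analysis asks how much of the effect of an exposure is transmitted through given intermediate variables. Wright (1921) answered with products of coefficients along paths. Robins and Greenland (1992) and Pearl (2001) replaced these by contrasts of nested counterfactuals, and Avin et al. (2005) extended the contrasts to arbitrary sets of paths. The usual identification of the natural indirect effect (NIE) needs two conditions that no design secures. There must be no exposure-induced confounder, and certain counterfactuals under different exposure levels must be independent. The second, cross-world, condition can fail even when every single-world independence holds (Robins and Richardson, 2010; Andrews and Didelez, 2021).

Many authors have therefore turned to substitutes identified under single-world assumptions, notably randomized interventional effects (VanderWeele et al., 2014; Lin and VanderWeele, 2017; VanderWeele and Tchetgen Tchetgen, 2017). Miles (2023) proposed minimal criteria for a mediational interpretation and showed that the leading substitute violates them. He left open whether *any* nontrivial measure meets them under exposure-induced confounding or without cross-world independence, and he stressed the stakes for longitudinal studies.

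With cross-world independence retained, Díaz (2024) constructed measures that satisfy path-specific null criteria, and Levis and Bonvini (2026) derived sharp bounds by optimal transport. Without it, Robins and Richardson (2010), Tchetgen Tchetgen and Phiri (2014) and Miles et al. (2017) bounded natural effects for discrete mediators. Those bounds weaken as the mediator's levels become rare. However, they concern a single mean and need not be sharp (Breum et al., 2025). They do not determine whether a population with no mediation could have produced the data, or whether some other functional could detect mediation.

In this article I settle these questions for all functionals at once. The main result, Theorem 1, shows that with continuous intermediate variables the single-world model allows the whole effect to be placed on any path, individual by individual. This holds even for data from a Gaussian linear path model, and even if all structural equations must be smooth. The closest analog that I know is the untestability of an instrument with a continuous treatment, conjectured by Pearl (1995) and studied and proved by Bonet (2001) and Gunsilius (2021). That result relies on unrestricted unmeasured confounding, whereas here there is no single-world confounding at all. Melnychuk et al. (2023) showed, for a different query, that smoothness alone need not constrain counterfactuals. Kwon and Roth (2024) test the opposite hypothesis, that of full mediation.

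Section 2 sets out the models and criteria. Section 3 treats continuous variables in arbitrary graphs, Section 4 treats repeatedly measured discrete mediators, and Section 5 treats a single discrete mediator. Section 6 restores cross-world independence for comparison. Section 7 interprets the results in an adherence study, and Section 8 concludes. Proofs are in the supporting materials that follow.

## 2 Preliminaries

### 2.1 Notation and estimands

Let $\mathcal G$ be a finite directed acyclic graph containing an exposure $A\in\{a^*,a\}$ and an outcome $Y$. I write $a'$ and $a''$ for arbitrary exposure levels. Each variable $V$ has a random *response function* $u\mapsto V(u)$, which gives its value when its parents are set to $u$. A *counterfactual law* is a joint law of these functions. The observed law $P$ factorizes according to $\mathcal G$, with kernels $q_V(\cdot\mid u)$.

Let $\Pi$ be the set of directed paths from $A$ to $Y$, assumed nonempty. An *assignment* is a map $\alpha:\Pi\to\{a^*,a\}$. The nested counterfactual $Y(\alpha)$ is obtained by recursive substitution, with level $\alpha(\pi)$ fed into path $\pi$. The constant assignments give $Y(a)$ and $Y(a^*)$. For a set of mediators $M$, the counterfactual $Y\{a',M(a'')\}$ corresponds to assigning $a''$ to the paths that meet $M$ and $a'$ to the rest. The NIE is $E[Y\{a,M(a)\}-Y\{a,M(a^*)\}]$.

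The *longitudinal graph* is the complete graph on the ordered variables
$$A,\ L_1,\ M_1,\ \dots,\ L_T,\ M_T,\ Y.$$
Here $M=(M_1,\dots,M_T)$, and the $L_t$ are exposure-induced confounders, which may be absent. The case $T=1$ gives the two graphs studied by Miles (2023). For this graph I work within a stratum of baseline covariates. In Theorem 1 covariates may instead be vertices of $\mathcal G$.

### 2.2 Causal models and identification

The *independent errors model* (NPSEM-IE) makes the response functions of different variables mutually independent. The *single-world model* (the FFRCISTG of Robins, 1986) requires less. For each configuration $v$ of all the variables, the counterfactuals $V(v_{\mathrm{pa}(V)})$ must be mutually independent.

Between the two lies the model with *armwise independent errors*. It makes the response functions mutually independent once their exposure argument is fixed at either level. It gives up only independence across the two exposure arms.

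A counterfactual law *fits* $P$ if three conditions hold:

1. It lies in the single-world model.
2. Each $V(u)$ has law $q_V(\cdot\mid u)$.
3. Every single-world experiment has the law given by the g-formula for $P$.

A single-world experiment observes each individual once, after setting any variables (or none) to fixed, randomized or history-dependent values. The third condition is automatic for finite variables. For continuous variables it guards against null-set pathologies of the kind discussed by Gill and Robins (2001). Mixtures of laws that fit $P$ also fit $P$.

An *identified measure* is any functional $\Psi(P)$, with null value zero. No continuity or other regularity is required of it. Since $P$ determines the law of every single-world experiment, access to experiments would not enlarge this class.

Results for the longitudinal graph also cover a time-varying exposure, when two static regimes that differ at the first time point are compared. Let $A$ index the regime. Give fresh independent errors to the exposure variables and to every history that has left both regimes.

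### 2.3 Criteria for indirect effect measures

Following Miles (2023), the *sharp mediational null* states that, almost surely,
$$Y\{a',M(a)\}=Y\{a',M(a^*)\}\qquad\text{for both }a'. \tag{1}$$
A law $P$ is *compatible* with (1) if some counterfactual law that fits $P$ satisfies (1). Unless another model is named, the criteria refer to the single-world model.

- A measure satisfies the *sharp null criterion* if it vanishes at every compatible $P$.
- It satisfies the *monotonicity criterion* if it is nonpositive whenever (1) holds with $\le$ in place of $=$, and nonnegative whenever (1) holds with $\ge$.
- It satisfies the *sharper null criterion* if it vanishes whenever each individual has either $M(a)=M(a^*)$ or an outcome that does not respond to $M$ at all.

Monotonicity implies the sharp null criterion, which implies the sharper null criterion. A measure is *nontrivial* on a class of laws if it is not identically zero there.

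For a set of paths $\Pi_0$, the sharp null states that $Y(\alpha)=Y(\alpha')$ almost surely whenever $\alpha$ and $\alpha'$ agree outside $\Pi_0$.

## 3 Indirect effects through continuous variables

Call $P$ *regular* if each variable is of one of two types.

- A *finite* variable has positive conditional probabilities that are $C^\infty$ in its continuous parents.
- A *continuous* variable has a positive conditional density on $\mathbb R$. Its conditional distribution function is jointly $C^\infty$ in its argument and its continuous parents.

Gaussian linear and logistic models are regular. Variables on open intervals are covered after a transformation.

Call a counterfactual law *smooth* if each continuous variable's response function is $C^\infty$ in its continuous arguments, and each finite variable is obtained by comparing a $C^\infty$ random score with $C^\infty$ thresholds. Call a path *continuous* if all its interior vertices are continuous. The edge $A\to Y$, if present, is a continuous path.

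**Theorem 1.** *Let $\mathcal G$ be any directed acyclic graph, let $P$ be regular, and let $\pi_0\in\Pi$ be any continuous path. There is a smooth counterfactual law that fits $P$ and under which, almost surely,*
$$Y(\alpha)=Y\{\alpha(\pi_0)\} \tag{2}$$
*for every assignment $\alpha$ that is not constant on the continuous paths. In particular, if all paths are continuous, then (2) holds for every assignment.*

Equation (2) says that each individual's outcome responds only to the exposure level sent along $\pi_0$. The path is arbitrary, and may even be one whose regression coefficients are all zero. When all paths are continuous, mixing over $\pi_0$ divides the total effect among the paths in any desired proportions.

The idea of the proof is as follows. Generate $n$ candidate versions of an individual under $a$, and $n$ under $a^*$. Each of the $n^2$ pairs leads to its own cross-world configurations of the parents of $Y$. Match the candidates at random, and overwrite the outcome at the configurations of matched pairs with the value that (2) demands. A given configuration is overwritten only with probability $1/n$, so its distribution can be restored on the complementary event. Finally, keep one matched pair. Viewed from either arm alone, the retained candidate is an ordinary draw.

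**Corollary 1.** *Suppose that one continuous path meets $M$ and another avoids it. Then every regular $P$ is compatible with the sharp mediational null. It is also compatible with complete mediation, $Y\{a',M(a'')\}=Y(a'')$. Every identified measure satisfying the sharp null criterion or the monotonicity criterion is therefore zero on all regular laws.*

This applies to the longitudinal graph as soon as one $M_t$ is continuous, whether the confounders and outcome are finite or continuous. It also rules out testing. Suppose a test of (1), built from any observational and single-world experimental samples, is valid over smooth counterfactual laws. Then its power at every regular alternative is at most its level.

**Corollary 2.** *Suppose that all paths in $\Pi$ are continuous. An identified measure that satisfies the sharp null criterion for $M$ and is nontrivial on the regular laws exists if and only if every path in $\Pi$ meets $M$. For a set of paths $\Pi_0$, such a measure exists if and only if $\Pi_0=\Pi$.*

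Thus mediation can be detected only when the graph already asserts that it is complete.

Theorem 1 has two features that might seem to drive the conclusion. Its response functions are smooth, but their derivatives have no uniform bound. Also, each $Y(a,m)$ is independent of $M(a)$, but the whole curve $Y(a,\cdot)$ need not be. The next result removes both features in the basic setting.

**Theorem 2.** *Consider the longitudinal graph with $T=1$, an arbitrary confounder $L$, and $M,Y\in[0,1]$. Suppose that the densities of $M$ given $A$ and of $Y$ given $(A,L,M)$ lie in $[1/\Lambda,\Lambda]$. Suppose also that the conditional distribution function of $Y$ is $\Lambda$-Lipschitz in $m$. Then some counterfactual law with armwise independent errors fits $P$ and satisfies (1). Under it, every curve $m\mapsto Y(a',l,m)$ is Lipschitz, with a constant that depends only on $\Lambda$.*

The sharper null criterion alone is weak enough to escape these results. Under the sharper null, the events $M(a)\ne M(a^*)$ and $Y(a,m)\ne Y(a,m')$ are disjoint. The two corresponding total variation distances therefore sum to at most one, which can be refuted. Data can thus show that both links are active in some individuals. They still cannot show that the change in $M$ caused by $A$ ever changes $Y$.

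## 4 Indirect effects through time-varying discrete mediators

A discrete mediator measured many times behaves like a continuous one. Write $h$ for a full history of confounders and mediators.

**Theorem 3.** *Consider the longitudinal graph with finite $M_t$ and arbitrary $L_t$. Let $0<\delta,\eta<1/2$. Suppose that no value of any $M_t$ has conditional probability above $1-\delta$ given the past.*

*(a) Suppose that $q_Y(\cdot\mid a',h)\le\Lambda\,q_Y(\cdot\mid a',h')$ for all $a',h,h'$. If $(1-\delta)^T\le1/\Lambda$, then $P$ is compatible with (1).*

*(b) Suppose that $Y$ is finite and each of its values has conditional probability at least $\eta$. If $(1-\delta)^{T-1}\le\eta/2$, then $P$ is compatible with (1) under armwise independent errors.*

*(c) Conversely, suppose that $(1-\delta)^T-\delta^T>2\eta$. Then some identified measure satisfies all three criteria and is nonzero at a law with binary mediators and outcome that obeys the bounds $\delta$ and $\eta$.*

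For binary mediators the hypothesis is simply positivity with constant $\delta$. For a binary outcome, part (a) applies with $\Lambda=(1-\eta)/\eta$. So for $\delta\le1/3$, nontrivial valid measures exist on this class when $(1-\delta)^T>4\eta$, and none exist once $(1-\delta)^T\le\eta$. The transition occurs at
$$T=\frac{\log(1/\eta)}{\log\{1/(1-\delta)\}}+O(1/\delta).$$
With $\delta=0.2$ and $\eta=0.1$, nontrivial valid measures exist for $T\le7$. None exist for $T\ge10$, and none exist for $T\ge15$ even with armwise independent errors.

## 5 Indirect effects through a single discrete mediator

Now let $T=1$, with $L$, $M$ and $Y$ finite and all probabilities positive. Let $\bowtie$ be one of the relations $=$, $\le$, $\ge$, and let $\bowtie'$ be its reverse. Define $\theta_\bowtie(P)$ as the smallest probability, among laws that fit $P$, that
$$Y\{a',M(a)\}\bowtie Y\{a',M(a^*)\}$$
fails for at least one $a'$. Thus $\theta_=$ is the sharp lower bound on the proportion of individuals with an indirect effect.

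For a set $B$ of outcome values, let $B^\bowtie=\{y':y\bowtie y'\text{ for some }y\in B\}$. For a set $S$ of mediator values, put
$$\rho^\bowtie_{a'}(m,S)=\sum_lP(l,m\mid a')\min_B\Big\{q_Y(B^c\mid a',l,m)+\sum_{m'\in S}q_Y(B^\bowtie\mid a',l,m')\Big\}.$$

**Theorem 4.** *The minimum defining $\theta_\bowtie$ is attained, and*
$$1-\theta_\bowtie(P)=\min_R\Big[\sum_m\rho_a^\bowtie\big(m,\{m^*:(m,m^*)\in R\}\big)+\sum_{m^*}\rho_{a^*}^{\bowtie'}\big(m^*,\{m:(m,m^*)\notin R\}\big)\Big],$$
*where $R$ ranges over sets of pairs of mediator values. Consequently:*

- *A measure satisfies the sharp null criterion if and only if it vanishes wherever $\theta_==0$.*
- *A measure satisfies the monotonicity criterion if and only if it is nonpositive wherever $\theta_\le=0$ and nonnegative wherever $\theta_\ge=0$.*
- *The measure $\theta_\le-\theta_\ge$ satisfies all three criteria and is nontrivial.*

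The formula is the value of a maximum flow problem, so it can be computed in time polynomial in the number of cells. For a binary mediator it has a closed form. Label the levels so that $p=P(M=1\mid a)\ge p^*=P(M=1\mid a^*)$. Let $D_{a'}(l)$ be the total variation distance between $q_Y(\cdot\mid a',l,0)$ and $q_Y(\cdot\mid a',l,1)$, and put
$$d=E\{D_a(L)\mid A=a,M=1\},\qquad d^*=E\{D_{a^*}(L)\mid A=a^*,M=0\}.$$

**Corollary 3.** *For a binary mediator,*
$$\theta_==\max\{0,\ pd-p^*,\ (1-p^*)d^*-(1-p)\}.$$

## 6 Indirect effects under independent errors

The impossibility results above are caused by the loss of cross-world independence, and not by exposure-induced confounding. An elementary bound shows this.

Consider the longitudinal graph with arbitrary mediators and $Y\in[0,1]$. Let $G(a^*)$ be an independent draw from the law of $M(a^*)$, and let $\Delta=E\{Y(a)\}-E[Y\{a,G(a^*)\}]$. Let $\tau_t$ be the supremum of the total variation distance between kernels of $M_t$ under $a^*$ that share a mediator history and differ in their confounder history. Put $\tau=\sum_t\tau_t$. Under positivity, both $\Delta$ and $\tau$ are identified.

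**Proposition 1.** *Under the independent errors model, $|\mathrm{NIE}-\Delta|\le\tau$. Hence $\operatorname{sign}(\Delta)\max(|\Delta|-\tau,0)$ satisfies all three criteria in that model.*

This measure is nonzero whenever $|\Delta|>\tau$, and it equals the NIE when $\tau=0$. It is crude. For $T=1$, the bounds of Miles et al. (2017) and Levis and Bonvini (2026) give better measures by the same device of taking the point nearest zero.

## 7 Interpretation in an adherence study

Miles (2023) considered whether adherence mediates the effect of an antiretroviral regimen on virologic failure, with toxicity as an exposure-induced confounder. I use this setting for illustration only, and suppose that the investigator accepts just the single-world model.

If adherence is a continuous proportion and the law is regular, Corollary 1 applies. Even unlimited trials that randomize both regimen and adherence could not show that adherence mediates the effect for any patient. If adherence is a monthly indicator that obeys the bounds in the example of Section 4, the same is true after ten months.

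If adherence is a single indicator, Corollary 3 applies, and detection is possible but demanding. Suppose that adherence changes the risk of failure by at most 0.2. Then the regimen must change the prevalence of one adherence category more than fivefold. Dichotomizing a continuous measurement does not by itself place a study in this case. The binary model assumes that the outcome responds only to the category, and that assumption is what supplies the information.

## 8 Discussion

The question raised by Miles (2023) has different answers for its two obstacles. Exposure-induced confounding leaves room for nontrivial valid measures. Dropping cross-world independence leaves room for them when the mediator is coarse, and Theorem 4 says exactly where for a single time point. It leaves none for continuous mediators or long mediator trajectories, unless all other pathways are excluded in advance. The failure of randomized interventional effects in these settings therefore cannot be repaired by a better estimand.

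I do not claim that the counterfactual laws constructed here are scientifically plausible. They show that a mechanistic conclusion must rest on an assumption that excludes them, and that neither experiments nor smoothness can do so. Independent errors and separable effects (Robins and Richardson, 2010) are assumptions that can. So is strict monotonicity of individual response curves, under which (1) forces $M(a)=M(a^*)$. Two questions remain open: how small a bound on individual slopes restores testability, and whether Theorem 2 extends to arbitrary graphs.

## Supporting materials: proofs

Variables that are not ancestors of $Y$ can be given independent errors, so assume that $Y$ is the last variable. The constructions for Theorems 1–3 have the following property.

> $(\star)$ For each $a'$, the response functions of the variables other than $Y$, with exposure argument $a'$, are mutually independent and have the correct kernels. Given these functions, $Y(u)$ has law $q_Y(\cdot\mid u)$ at every $u$ consistent with $a'$.

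Property $(\star)$ implies that the law fits $P$. The single-world independencies are immediate. In any experiment the exposure has one level, chosen without reference to its descendants. Each variable is then evaluated at parent values determined by earlier response functions and external randomization. The g-formula follows by successive conditioning.

### Proof of Theorem 1

Let $\Pi_{\rm cts}$ be the set of continuous paths, and let $\Phi$ be the standard normal distribution function. Code all finite values by real numbers.

*Step 1: response functions for $V\neq Y$.* Let $Q_V(u,\cdot)$ be the quantile function of $q_V(\cdot\mid u)$, and let $e(u)=(1,u)/\|(1,u)\|$. For a standard Gaussian vector $G$, put
$$f_V(u;G)=Q_V\{u,\Phi(\langle G,e(u)\rangle)\}.$$
This has law $q_V(\cdot\mid u)$ and is smooth in the required sense. If $V$ is continuous and $G'$ is an independent copy of $G$, then for fixed $u,u'$,
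$$\Pr\{f_V(u;G)=f_V(u';G')\}=0,\qquad \Pr\{f_V(u;G)=f_V(u';G)\}=0\ \text{ if }u\ne u'. \tag{3}$$
Indeed, in both cases the two Gaussian scores have a joint density, and $Q_V(u,\cdot)$ is strictly increasing.

Each child $V\ne Y$ of $A$ will have one Gaussian vector per exposure level. Write $\omega_{a'}$ for the collection of those at level $a'$. Every other $V\neq Y$ will have a single vector. Write $\omega_0$ for the collection of these.

*Step 2: localization.* Partition the space of each Gaussian vector into unit cubes. Independently for each vector in $(\omega_0,\omega_{a^*},\omega_a)$, draw a cube with its Gaussian probability. Call the resulting list $B$; it takes countably many values.

Consider all recursive substitutions that use vectors from these cubes. By induction along the graph, the values of each $V\ne Y$ lie in a compact set. Hence there is a compact set $K=K_B$ containing every resulting configuration of the parents of $Y$, at either exposure level.

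*Step 3: bounded likelihood ratios.* Given $B$, there are weights $w_c>0$ summing to one, regular kernels $q_c$, and integers $n_c\ge2$ such that
$$\sum_cw_cq_c(\cdot\mid u)=q_Y(\cdot\mid u)\ \text{ for all }u,\qquad q_c(\cdot\mid u)\le n_c\,q_c(\cdot\mid u')\ \text{ for }u,u'\in K. \tag{4}$$
For finite $Y$, the single kernel $q_Y$ suffices, by positivity and compactness.

For continuous $Y$, let $K'$ be a compact neighborhood of $K$. The function $y\mapsto\min_{u\in K'}q_Y(y\mid u)$ is positive and continuous. So there are a smooth positive density $\nu$ and $\kappa\in(0,1)$ with
$$r(y\mid u):=q_Y(y\mid u)-\kappa\nu(y)\ge0\qquad\text{for }u\in K'.$$
Put $w_1=1-\kappa/2$ and $w_c=\kappa2^{-c}$ for $c\ge2$. Take a smooth partition of unity $(\psi_c)_{c\ge1}$ on $\mathbb R$ with compact supports, and let $\mu_c(u)=\int\psi_c(y)r(y\mid u)\,dy$. The family $\{q_Y(\cdot\mid u):u\in K'\}$ is tight. We may therefore place the supports of $\psi_2,\psi_3,\dots$ so far out that $\mu_c\le w_c/2$ on $K'$ for $c\ge2$. Also $\mu_1\le1-\kappa<w_1$. For $u\in K'$ define
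$$q_c(y\mid u)=\frac{\psi_c(y)r(y\mid u)}{w_c}+\Big\{1-\frac{\mu_c(u)}{w_c}\Big\}\nu(y).$$
These are positive densities with smooth distribution functions. Since $\sum_c\mu_c=1-\kappa$, their mixture is $r+\kappa\nu=q_Y$. For each $c$, the ratio $q_c/\nu$ is bounded above and away from zero on $\mathbb R\times K$, which gives $n_c$.

To extend the definition to all $u$, replace $q_c$ by $\chi q_c+(1-\chi)q_Y$. Here $\chi(u)\in[0,1]$ is smooth, equals one on $K$, and is supported in the interior of $K'$. This proves (4). By the implicit function theorem, the quantile function $Q_c$ of $q_c$ is smooth.

Now draw $c$ with probability $w_c$, and write $n=n_c$.

*Step 4: candidates and sites.* Given $(B,c)$, draw $\omega_0$ and copies $\omega_{a'}^i$, for $a'\in\{a^*,a\}$ and $i\in\mathbb Z_n$. Draw them independently from their Gaussian laws conditioned on their cubes. Call these vectors, together with $(B,c)$, the *array*.

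A *label* is a pair $(a',i)$. A labelling of the paths from $A$ to $V\neq Y$ determines a value of $V$ by recursive substitution. In this substitution, a child of $A$ uses the exposure level and the Gaussian vector named by the label of the path that enters it directly from $A$.

I claim that, almost surely, two labellings that differ on a continuous path into a continuous $V\ne Y$ give different values of $V$. Proceed by induction along the graph.

- If the labellings differ on the edge $A\to V$, the two evaluations use independent vectors.
- Otherwise they use the same vector, and they differ on a continuous path into some continuous parent of $V$. The two values of that parent differ, by induction.

The parent values are independent of the vectors of $V$, and conditioning on cubes preserves null sets. So (3) applies in both cases. There are finitely many labellings, and the claim follows.

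A labelling of $\Pi$ determines a *site* $s=(\ell,u)$. Here $u=u(s)\in K$ is the resulting configuration of the parents of $Y$. The coordinate $\ell$ is the label of the edge $A\to Y$, or a dummy symbol if there is no such edge. By the claim,
$$\text{labellings that differ on }\Pi_{\rm cts}\text{ have different sites.} \tag{5}$$

The constant labellings give $2n$ distinct *natural sites* $s_\ell$. Now let $\alpha$ be nonconstant on $\Pi_{\rm cts}$, and let $i,j\in\mathbb Z_n$. Let $\lambda_{\alpha ij}$ give the label $(a^*,i)$ to paths with $\alpha=a^*$, and $(a,j)$ to the others. Call its site *mixed*. By (5), no mixed site is natural. Also by (5), a mixed site $s$ determines $i$, $j$ and the label $\ell(s)=\lambda_{\alpha ij}(\pi_0)$, even if several assignments lead to it.

*Step 5: outcomes at the sites.* Given the array, draw independently a uniform shift $S\in\mathbb Z_n$ and values $y(s_\ell)\sim q_c\{\cdot\mid u(s_\ell)\}$. At a mixed site $s$ with indices $(i,j)$, put $y(s)=y(s_{\ell(s)})$ if $i=j+S$. Otherwise draw $y(s)$ from
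$$\frac{n\,q_c\{\cdot\mid u(s)\}-q_c\{\cdot\mid u(s_{\ell(s)})\}}{n-1},$$
which is a probability distribution by (4). The first case has probability $1/n$. So, given the array, $y(s)\sim q_c\{\cdot\mid u(s)\}$ at every site.

*Step 6: interpolation.* Write $y(s)=Q_c\{u(s),\Phi(Z_s)\}$, where $Z_s$ is standard normal given the array. For finite $Y$ this uses auxiliary randomization. Let $Z_0$ be a further independent standard normal variable.

Using only the array, choose smooth bump functions $b_s$ with values in $[0,1]$ and $b_s\{u(s)\}=1$. Make their supports disjoint among sites with the same first coordinate $\ell$. On the support of such a $b_s$, put
$$Z^\ell(u)=\frac{b_s(u)Z_s+\{1-b_s(u)\}Z_0}{\sqrt{b_s(u)^2+\{1-b_s(u)\}^2}},$$
and put $Z^\ell(u)=Z_0$ elsewhere. Define $g^\ell(u)=Q_c[u,\Phi\{Z^\ell(u)\}]$. This function is smooth in the required sense and takes the value $y(s)$ at each of its sites. Given the array, $Z^\ell(u)$ is standard normal, so
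$$g^\ell(u)\sim q_c(\cdot\mid u)\qquad\text{for every }u. \tag{6}$$

*Step 7: selection.* Draw $J$ uniformly from $\mathbb Z_n$, independently of everything else given $(B,c)$, and put $I=J+S$. The individual receives the vectors $\omega_0$, $\omega_{a^*}^I$ and $\omega_a^J$. If $A$ is a parent of $Y$, the outcome response function is $g^{(a^*,I)}$ at level $a^*$ and $g^{(a,J)}$ at level $a$. Otherwise it is the single function $g$.

Then $Y(a^*)=y(s_{(a^*,I)})$ and $Y(a)=y(s_{(a,J)})$. If $\alpha$ is nonconstant on $\Pi_{\rm cts}$, then $Y(\alpha)$ is the value at the site of $\lambda_{\alpha IJ}$. Since $I=J+S$, Step 5 gives (2).

It remains to check $(\star)$. Given $(B,c)$, each of $I$ and $J$, taken separately, is uniform and independent of the array, $S$ and the functions $g^\ell$. Consider level $a$; the argument for $a^*$ is the same with $I$ in place of $J$.

Given $(B,c)$, the vectors $(\omega_0,\omega_a^J)$ have the conditioned Gaussian law, which does not depend on $c$. So unconditionally they are independent standard Gaussian vectors, and given $B$ they are independent of $c$. Given the array and $J$, the outcome response at any $u$ has law $q_c(\cdot\mid u)$, by (6). Given only $(B,\omega_0,\omega_a^J)$, it therefore has law $\sum_cw_cq_c(\cdot\mid u)=q_Y(\cdot\mid u)$. This is $(\star)$. ∎

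### Proof of Corollaries 1 and 2

In Corollary 1, the assignment defining $Y\{a',M(a'')\}$ is nonconstant on the continuous paths when $a'\ne a''$. Taking $\pi_0$ to avoid $M$ gives $Y\{a',M(a'')\}=Y(a')$, and hence (1). Taking $\pi_0$ to meet $M$ gives complete mediation.

In Corollary 2, suppose that some path avoids $M$, or lies outside $\Pi_0$, and take it as $\pi_0$. Then (2) implies the relevant null, for every regular $P$. If there is no such path, the null states that $Y(a)=Y(a^*)$. The total effect on a bounded, strictly increasing function of $Y$ then satisfies the criterion. It is nonzero when every variable is strictly stochastically increasing in each of its parents. ∎

### A gluing construction

The proofs of Theorems 2 and 3(b) build each arm separately. In arm $a'$ we construct mutually independent response functions with the correct kernels. We also construct an extra variable $\tilde M$ with $Y(a',\tilde M)=Y(a')$ almost surely.

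Suppose that $(M(a),\tilde M)$ in arm $a$ and $(\tilde M,M(a^*))$ in arm $a^*$ have the same law $\gamma$. Draw a pair from $\gamma$, generate the two arms conditionally independently given that pair, and generate $A$ independently. Each arm keeps its law, and its $\tilde M$ is now the mediator of the other arm. The resulting law has armwise independent errors and satisfies $(\star)$ and (1).

### Proof of Theorem 2

Let $\mathbb T=\mathbb R/\mathbb Z$, with its usual distance, and let $N=\lceil10\Lambda^4\rceil$.

*A random phase.* Let $b$ be the function on $\mathbb R/N\mathbb Z$ that equals one on $[0,1]$, vanishes outside $[-1,2]$, and is linear in between. With $\Theta,\Xi,\xi_0,\dots,\xi_{N-1}$ independent and uniform on $[0,1)$, define $\zeta:\mathbb T\to\mathbb T$ by
$$\zeta(x)=\Theta+4Nx+\sum_j\xi_j\,b\{N(x-\Xi)-j\}\pmod1.$$
This function is $6N$-Lipschitz. Its law is unchanged by rotating its argument or adding a constant to its values. It has two further properties.

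1. On every arc of length $1/N$, $\zeta$ takes every value. The linear term increases by 4 there, while the sum stays in $[0,2]$.
2. The value $\zeta(x)$ is uniform, and independent of the restriction of $\zeta$ to points at distance at least $2/N$ from $x$. Indeed, given $\Xi$, some $\xi_j$ enters $\zeta(x)$ with coefficient one and does not affect those points.

By property 1, the least $D\ge0$ with $\zeta(x+D)=t$ is at most $1/N$. By invariance, its law $k$ does not depend on $x$ or $t$.

*The coupling.* Let $s$ and $s^*$ be the distribution functions of $M$ given $a$ and given $a^*$, viewed as homeomorphisms of $\mathbb T$. The map $\varphi=s^*\circ s^{-1}$ has slopes in $[\Lambda^{-2},\Lambda^2]$. So the periodic function $\varphi(x)-x$ has oscillation at most $1-\Lambda^{-2}$. Hence there is $\beta$ with $\operatorname{dist}\{x+\beta,\varphi(x)\}\ge\Lambda^{-2}/2$ for all $x$.

Let $X$ be uniform on $\mathbb T$, put $X^*=X+\beta$, and let $D,D^*\sim k$ be independent of each other and of $X$. Let $\gamma$ be the law of
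$$\big(s^{-1}(X+D),\ s^{*-1}(X^*+D^*)\big).$$
It has the required margins. By the choice of $N$, for all $D,D^*\in[0,1/N]$,
$$\begin{aligned}\operatorname{dist}\{X^*,\varphi(X+D)\}&\ge\Lambda^{-2}/2-\Lambda^2/N\ge4/N,\\ \operatorname{dist}\{X,\varphi^{-1}(X^*+D^*)\}&\ge\Lambda^{-2}(\Lambda^{-2}/2-1/N)\ge4/N.\end{aligned} \tag{7}$$

*The outcome in arm $a$.* Put $\kappa=1/(2\Lambda)$. Let $Q(l,m,\cdot)$ be the quantile function of the density $\{q_Y(y\mid a,l,m)-\kappa\}/(1-\kappa)$, which is at least $\kappa$ on $[0,1]$. Define
$$H(l,m,t)=\begin{cases}t/\kappa,&0\le t\le\kappa,\\ Q\{l,m,(1-t)/(1-\kappa)\},&\kappa\le t\le1.\end{cases}$$
The pieces agree at $t=\kappa$ and at $t=0\equiv1$. So $H$ is Lipschitz in $(m,t)\in[0,1]\times\mathbb T$, with a constant depending only on $\Lambda$. For uniform $t$, it has law $q_Y(\cdot\mid a,l,m)$. Put
$$Y(a,l,m)=H[l,m,\zeta\{s^*(m)\}].$$
This has the correct kernel and the asserted Lipschitz property.

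*The variable $\tilde M$.* Draw $(X,D)$ and set $M(a)=s^{-1}(X+D)$. Start from independent errors for $L$ and $M$ with the correct kernels, and draw them from their conditional law given this value of $M(a)$. Their unconditional law is unchanged. Draw $\zeta$ independently. Let $D^*$ be the least nonnegative number with $\zeta(X^*+D^*)=\kappa Y(a)$, and put $\tilde M=s^{*-1}(X^*+D^*)$. The first piece of $H$ gives $Y\{a,L(a),\tilde M\}=Y(a)$.

Given $X$, $D$ and the errors for $L$ and $M$, the outcome $Y(a)$ is a function of $\zeta\{\varphi(X+D)\}$. By (7) and property 2, it is independent of $\zeta$ on the arc $[X^*,X^*+1/N]$. Hence $D^*$ has conditional law $k$, and $(M(a),\tilde M)\sim\gamma$.

Arm $a^*$ is symmetric, using the second line of (7). The gluing construction completes the proof. ∎

### Proof of Theorem 3

By successive conditioning, each value of $(M_1,\dots,M_t)$ has probability at most $(1-\delta)^t$ in either arm. Given that value, each continuation has probability at most $(1-\delta)^{T-t}$.

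*(a)* Generate the errors of the confounders and mediators independently across variables and arms. In arm $a$, let $H$ be the natural history, and let $H^\times$ be the history when the mediators are set to $M(a^*)$. Given the errors of arm $a$, the history $H$ is fixed, and $H^\times$ equals any given $h$ with probability $r_h\le(1-\delta)^T\le1/\Lambda$.

Draw one value from $q_Y(\cdot\mid a,H)$ and use it for both $Y(a,H)$ and $Y(a,H^\times)$. At every other $h$, generate $Y(a,h)$ by the quantile transform of one further uniform variable, with law
$$\frac{q_Y(\cdot\mid a,h)-r_h\,q_Y(\cdot\mid a,H)}{1-r_h}.$$
This is a probability distribution because $r_h\le1/\Lambda$. Given the errors of arm $a$, each $Y(a,h)$ has law $q_Y(\cdot\mid a,h)$. Treat arm $a^*$ in the same way. Then $(\star)$ and (1) hold.

*(b)* Let $t$ be the least integer with $(1-\delta)^t\le1/2$. Then $t<T$, and $(1-\delta)^t>(1-\delta)/2$, so $(1-\delta)^{T-t}\le\eta$. Group the mediator trajectories into blocks according to their first $t$ coordinates. In either arm, each block has probability at most $1/2$, and each trajectory has conditional probability at most $\eta$ within its block.

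By the max-flow min-cut theorem, the two arms' blocks can be coupled so that they always differ. The only nontrivial condition is that the two probabilities of each block sum to at most one. Let $\gamma$ draw the two blocks from this coupling, and then draw the two trajectories independently from their conditional laws within those blocks.

Consider arm $a$. Label the outcome values $0,\dots,k-1$, where $k\le1/\eta$. Let $p^*(m\mid B)$ be the conditional law of $M(a^*)$ in block $B$. For each block of positive probability under $a^*$, divide $\mathbb T$ into half-open arcs of lengths $p^*(m\mid B)\le1/k$, and draw an independent uniform $\Theta_B$. As in systematic sampling (Madow, 1949), let $Z_{B,y}$ be the trajectory whose arc contains $\Theta_B+y/k$. These $k$ trajectories are distinct, and each has law $p^*(\cdot\mid B)$. For the remaining blocks, select no trajectories and put $p^*(\cdot\mid B)=0$.

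If $m=Z_{B,y}$, set the outcome response at $m$ equal to $y$, whatever the confounder history. At every other $m\in B$, generate it from one further uniform variable, with probabilities
$$\frac{q_Y(y\mid a,h)-p^*(m\mid B)}{1-kp^*(m\mid B)}.$$
The numerators are nonnegative, and this case never arises if the denominator is zero. The outcome kernel is then correct. Give the confounders and mediators independent errors.

Let $B$ be the block of $M(a)$. Draw $B^*$ from the block coupling given $B$, and put $\tilde M=Z_{B^*,Y(a)}$. Then $Y(a,\tilde M)=Y(a)$. Since $B^*\ne B$, the variable $\Theta_{B^*}$ is uniform given $(M(a),B^*,Y(a))$. Hence $(M(a),\tilde M)\sim\gamma$. Arm $a^*$ is symmetric, and the gluing construction applies.

*(c)* Let $\mathbf 0$ be the zero trajectory, and define
$$\Psi=\max\big[0,\ \Pr\{M(a^*)=\mathbf0\}-\Pr\{Y(a,\mathbf0)=1\}-\Pr\{Y(a)=0\}\big].$$
Each term is identified. The event $\{M(a^*)=\mathbf0,\ Y(a,\mathbf0)=0,\ Y(a)=1\}$ has probability at least $\Psi$, and on it $Y\{a,M(a)\}>Y\{a,M(a^*)\}$. So $\Psi$ satisfies the monotonicity criterion, and hence all three.

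Now take independent binary mediators, each equal to one with probability $1-\delta$ under $a$ and $\delta$ under $a^*$. Let the outcome risk be $\eta$ at $\mathbf0$ and $1-\eta$ elsewhere. Then $\Psi\ge(1-\delta)^T-\eta-(\eta+\delta^T)>0$. ∎

### Proof of Theorem 4

Build a network with middle nodes $(m,m^*)$. Its left half has three kinds of edges:

- from the source to $(l,m,y)$, with capacity $P(l,m,y\mid a)$;
- from $(l,m,y)$ to $(l,m,m^*,y')$ whenever $y\bowtie y'$, with infinite capacity;
- from $(l,m,m^*,y')$ to $(m,m^*)$, with capacity $P(l,m\mid a)\,q_Y(y'\mid a,l,m^*)$.

The right half is the mirror image for arm $a^*$. It uses the relation $\bowtie'$, exchanges the roles of $m$ and $m^*$, and leads from the middle nodes to the sink.

Consider a cut that places exactly the middle nodes in $R$ on the sink side. For each $(l,m)$, let $B$ be the set of $y$ with $(l,m,y)$ on the source side. Minimizing over these sets shows that the cheapest left half costs the first sum in the theorem. Likewise, the cheapest right half costs the second sum. By the max-flow min-cut theorem (Ford and Fulkerson, 1956), it suffices to show that the maximum flow is $1-\theta_\bowtie$.

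*A fitting law gives a flow.* Route each individual for whom both relations hold through the nodes given by
$$(l,m,y,y')=\big(L(a),\,M(a),\,Y(a),\,Y\{a,M(a^*)\}\big)$$
and by the corresponding variables $(l^*,m^*,y^*,y^{*\prime})$ in arm $a^*$. The edge from $(l,m,m^*,y')$ carries at most
$$\Pr\{L(a)=l,\ M(a,l)=m,\ Y(a,l,m^*)=y'\}.$$
This equals its capacity, by single-world independence at $(a,l,m^*)$. The other capacities hold likewise.

*A flow gives a fitting law.* Decompose a flow of value $v$ into paths. This gives a measure of mass $v$ on tuples $(l,m,y,y';l^*,m^*,y^*,y^{*\prime})$ that satisfy both relations. Where $m=m^*$, reset $y'=y$ and $y^{*\prime}=y^*$. The relations still hold. So do the capacities, because the edge out of $(l,m,m,y)$ has capacity $P(l,m,y\mid a)$, and similarly on the right.

The unused parts of $P(l,m,y\mid a)$ and $P(l^*,m^*,y^*\mid a^*)$ each have mass $1-v$. Couple them arbitrarily. On this remainder, put $y'=y$ if $m=m^*$. Otherwise allocate $y'$ within the unused capacities of $(l,m,m^*,\cdot)$. There is enough room, since these capacities sum to $P(l,m\mid a)$. Allocate $y^{*\prime}$ in the same way. We now have a probability law on tuples that has the correct factual margins and respects all capacities.

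Draw a tuple, and put
$$L(a)=l,\qquad M(a,l)=m,\qquad Y(a,l,m)=y,\qquad Y(a,l,m^*)=y'.$$
For $m''\notin\{m,m^*\}$, draw $Y(a,l,m'')$ from the normalized unused capacities of $(l,m,m'',\cdot)$. Given $L(a)=l$ and $M(a)=m$, every $Y(a,l,m'')$ then has law $q_Y(\cdot\mid a,l,m'')$. For $l''\ne l$, draw $M(a,l'')$ and each $Y(a,l'',m'')$ independently from their kernels.

For every fixed $(l'',m'')$, the variables $L(a)$, $M(a,l'')$ and $Y(a,l'',m'')$ are thus independent with the correct laws. Do the same in arm $a^*$, and draw $A$ independently. The resulting law fits $P$, and both relations hold with probability at least $v$. This proves the formula and the attainment of the minimum.

The first two consequences now follow from the definitions, and $\theta_\le-\theta_\ge$ satisfies the second. For nontriviality, take the law in Theorem 3(c) with $T=1$ and $\delta=\eta=0.1$, adding an independent $L$ if one is required. There $\theta_\le\ge\Psi>0$. A monotone model with independent errors fits the same law, so $\theta_\ge=0$. ∎

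### Proof of Corollary 3

Take $\bowtie$ to be equality. The largest amount that can pass through the middle node $(1,0)$ is
$$c=\min\{p(1-d),\ (1-p^*)(1-d^*)\}.$$
The nodes with $m=0$ carry at most $1-p$ in total, and $(1,1)$ carries at most $p^*$. So the flow is at most $\min(1,\,1-p+p^*+c)$.

This value is attained by sending $\min(c,p-p^*)$ through $(1,0)$, $p^*$ through $(1,1)$, and $1-p$ through $(0,0)$. That routing is feasible because a diagonal node can carry any unused mass at its mediator value. Hence $\theta_==\max(0,p-p^*-c)$, which is the stated formula. ∎

### Proof of Proposition 1

Let $\mathcal E$ collect the errors of the confounders and the outcome. Given $\mathcal E$, each confounder under $a^*$ is a function of the preceding mediators. The mediator errors are independent of $\mathcal E$ and of one another. So, given $\mathcal E$, the mediators under $a^*$ are generated sequentially from their kernels.

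For two values of $\mathcal E$ and a common mediator history, the kernels at time $t$ differ by at most $\tau_t$ in total variation. The two conditional laws of $M(a^*)$ therefore differ by at most $\tau$. By convexity, each differs from the marginal law by at most $\tau$. Since $Y(a,m)\in[0,1]$ is a function of $(\mathcal E,m)$,
$$\big|E[Y\{a,M(a^*)\}]-E[Y\{a,G(a^*)\}]\big|\le\tau.$$
The proposed measure is thus either zero or of the same sign as the NIE, which satisfies all three criteria. ∎
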